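\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, bm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\V}[1]{\bm{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}

\title{A short proof of Cao's lower bound for the\\ van der Waerden number \(w(3,k)\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The van der Waerden number \(w(3,k)\) is the smallest \(n\) for which \([n]\) cannot be colored red and blue without creating a blue arithmetic progression of length three or a red one of length \(k\). Following work of Green and Hunter, Cao recently showed that \(w(3,k)\ge k^{\Omega(\log k)}\). We give a short, elementary proof of this bound. The Fourier analysis and the lattice arguments of the earlier proofs are replaced by Chebyshev's inequality, applied one coordinate at a time.
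\end{abstract}

\section{Introduction}

Write \([n]=\{1,\ldots,n\}\), and call an arithmetic progression with \(k\) distinct terms a \(k\)-AP. By a theorem of van der Waerden~\cite{VanDerWaerden1927}, once \(n\) is large in terms of \(k\), every red-blue coloring of \([n]\) has a blue \(3\)-AP or a red \(k\)-AP. The smallest such \(n\) is denoted by \(w(3,k)\).

The lower bounds of Brown, Landman and Robertson~\cite{BrownLandmanRobertson2008} and of Li and Shu~\cite{LiShu2010} have the form \(k^{2-o(1)}\), and quadratic growth was considered likely until Green~\cite{Green2022} showed that \(w(3,k)\) grows faster than every power of \(k\). Hunter~\cite{Hunter2022} shortened Green's argument considerably and obtained \(w(3,k)\ge k^{\Omega(\log k/\log\log k)}\). Cao~\cite{Cao2026} then removed the factor \(\log\log k\). All three proofs study orbits in a high-dimensional torus by Fourier analysis. Hunter~\cite{Hunter2022short} also found a short elementary argument, which gives \(w(3,k)\ge(1-o(1))k^{2}\).

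Upper bounds come from Roth's theorem. If a coloring of \([n]\) has no red \(k\)-AP, then every \(k\) consecutive integers include a blue one, so at least \(\lfloor n/k\rfloor\) integers are blue. The theorem of Kelley and Meka~\cite{KelleyMeka2023}, as sharpened by Raghavan~\cite{Raghavan2026}, therefore gives \(w(3,k)\le\exp\left((\log k)^{6+o(1)}\right)\).

In view of Behrend's construction~\cite{Behrend1946}, Green~\cite{Green2022} suggested that \(w(3,k)\le k^{O(\log k)}\) may hold, in which case Cao's theorem is sharp apart from the constant in the exponent. The purpose of this note is to prove that theorem from first principles, using no probabilistic tool beyond Chebyshev's inequality and the union bound.

\begin{theorem}[Cao~\cite{Cao2026}]\label{thm:main}
With \(c=10^{-4}\), every sufficiently large \(k\) satisfies
\[
w(3,k)\ge k^{c\log k}.
\]
\end{theorem}

The constant \(c>0\) is left unspecified in~\cite{Cao2026}, and we have not tried to optimize it.

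\section{Proof of Theorem~\ref{thm:main}}

We give each \(n\in[N]\) two labels. The first, \(\chi(n)\), records the class of \(n\) in Behrend's partition of \([N]\) into \(3\)-AP-free sets. The second, \(h(n)\), records the cell of a grid in which \(n\) lands under a random affine map to a torus. We then choose a random list of pairs of labels, and color \(n\) blue if its pair is on the list. The list is short enough that the terms of a blue \(3\)-AP would all have to come from one entry, which \(\chi\) forbids. It is also long enough to catch every progression on which \(h\) takes many values.

This scheme owes much to earlier work. The use of random centers with no approximate \(3\)-APs is due to Green~\cite{Green2022}, and the idea of making an independent random choice at each center is due to Hunter~\cite{Hunter2022}. As in Cao's proof~\cite{Cao2026}, the side length of our cells is an absolute constant. Placing an independent random \(3\)-AP-free set in each selected fiber of a map is the method of Hunter's quadratic bound~\cite{Hunter2022short}, where the map is reduction modulo a prime.

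The simplification lies in the treatment of long progressions. The proofs in~\cite{Cao2026,Green2022,Hunter2022} identify centers that a given progression approaches, and for this they must control its resonant frequencies. We only count the cells that it visits, and we choose the centers afterwards. To obtain the count, we reveal the coordinates of \(h\) one by one. With \(r=\sqrt{\log_{2}N}\), Chebyshev's inequality shows that a coordinate fails to split up a large set with probability \(2^{-\Omega(r)}\). A cell can receive too many terms only if \(r\) coordinates fail. This has probability \(2^{-\Omega(r^{2})}\), which is small enough for a union bound over all progressions.

\subsection{Notation and tools}\label{subsec:tools}

Throughout, \(r\ge200\) is an integer, and
\[
q=2^{33},\qquad N=2^{r^{2}},\qquad K=q^{3r}=2^{99r}.
\]
Let \(\Z_{q}=\Z/q\Z\), and regard \(E=\{-1,0,1\}^{4r}\) as a subset of \(\Z_{q}^{4r}\). A \(K\)-AP is determined by its first two terms, so \([N]\) contains at most \(N^{2}=4^{r^{2}}\) of them.

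We begin with the standard coloring form of Behrend's construction~\cite{Behrend1946}.

\begin{lemma}\label{lem:behrend}
There is a map \(\chi:[N]\to[16^{r}]\) that is not constant on any \(3\)-AP.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:behrend}]
Write \(n-1\) in base \(2^{r}\), using \(r\) digits. Let \(\chi(n)\) record the set of positions whose digit is less than \(2^{r-1}\), together with the sum of the squares of the digits. There are at most \(2^{r}\cdot r4^{r}\le16^{r}\) possible records.

Suppose that \(\chi\) is constant on a \(3\)-AP whose terms, in order, have digit vectors \(\V{x},\V{y},\V{z}\). The integers \(e_{j}=x_{j}-2y_{j}+z_{j}\) satisfy \(\sum_{j=0}^{r-1}e_{j}2^{rj}=0\). They also satisfy \(|e_{j}|<2^{r}\), because \(x_{j},y_{j},z_{j}\) lie in the same half of \([0,2^{r})\). The first nonzero \(e_{j}\) would be divisible by \(2^{r}\), so all the \(e_{j}\) vanish. Thus \(\V{x}+\V{z}=2\V{y}\), and
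\[
\|\V{x}-\V{z}\|_{2}^{2}=2\|\V{x}\|_{2}^{2}+2\|\V{z}\|_{2}^{2}-4\|\V{y}\|_{2}^{2}=0,
\]
a contradiction.
\end{proof}

Each coordinate of \(h\) will be a rounded random affine function. Functions of this kind are familiar from hashing, where both their pairwise independence~\cite{CarterWegman1979,Dietzfelbinger1996} and their near linearity~\cite{BaranDemainePatrascu2008} are used.

\begin{lemma}\label{lem:coordinate}
Let \(a,b\) be independent and uniform in the real interval \([0,q)\), and define \(f:\Z\to\Z_{q}\) by \(f(n)=\lfloor an+b\rfloor\bmod q\).
\begin{enumerate}
    \item[\textup{(1)}] For all \(n,d\in\Z\), we have \(f(n-d)-2f(n)+f(n+d)\in\{-1,0,1\}\).
    \item[\textup{(2)}] For every finite nonempty \(S\subseteq\Z\) and every \(u\in\Z_{q}\),
    \[
    \Prob\left(|S\cap f^{-1}(u)|>\frac{2|S|}{q}\right)\le\frac{q}{|S|}.
    \]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:coordinate}]
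The second difference of \(an+b\) is zero, and that of its fractional part lies strictly between \(-2\) and \(2\). This gives (1).

Let \(m\ne n\) be integers. Then \(a(m-n)\) is uniform in \(\R/q\Z\), and so is \(an+b\) for each fixed value of \(a\). Hence \((an+b,am+b)\) is uniform in \((\R/q\Z)^{2}\), and the values of \(f\) are uniform and pairwise independent. Consequently \(|S\cap f^{-1}(u)|\) has mean \(|S|/q\) and variance at most \(|S|/q\), and (2) follows from Chebyshev's inequality.
\end{proof}

The next lemma is the main step. Its proof follows the number of terms in one cell as independent coordinates are added. Level-by-level arguments of this type also appear in the analysis of hash tables; see, for example,~\cite{CelisReingoldSegevWieder2013}.

\begin{lemma}\label{lem:spread}
There is a map \(h:\Z\to\Z_{q}^{4r}\) with the following properties.
\begin{enumerate}
    \item[\textup{(1)}] For all \(n,d\in\Z\), we have \(h(n-d)-2h(n)+h(n+d)\in E\).
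    \item[\textup{(2)}] For every \(K\)-AP \(P\subseteq[N]\), we have \(|h(P)|\ge K/8^{r}=2^{96r}\).
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Let \(h=(f_{1},\ldots,f_{4r})\), where the \(f_{j}\) are independent copies of the function in Lemma~\ref{lem:coordinate}. Then (1) always holds. For (2), it suffices to show that, with positive probability, \(h\) takes no value more than \(8^{r}\) times on any \(K\)-AP in \([N]\).

Fix such a progression \(P\) and a vector \(\V{u}=(u_{1},\ldots,u_{4r})\in\Z_{q}^{4r}\). Set
\[
P_{0}=P,\qquad P_{j}=P_{j-1}\cap f_{j}^{-1}(u_{j})\quad(1\le j\le4r),
\]
so that \(P_{4r}=P\cap h^{-1}(\V{u})\). Say that step \(j\) \emph{fails} if
\[
|P_{j-1}|>8^{r}\qquad\text{and}\qquad|P_{j}|>\frac{2}{q}|P_{j-1}|.
\]
The functions \(f_{1},\ldots,f_{j-1}\) determine \(P_{j-1}\) and the outcomes of the earlier steps. Conditionally on these functions, step \(j\) fails with probability at most \(q/8^{r}\), by Lemma~\ref{lem:coordinate}(2). Hence any \(r\) prescribed steps all fail with probability at most \((q/8^{r})^{r}\).

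Suppose that \(|P_{4r}|>8^{r}\). Then every \(P_{j}\) has more than \(8^{r}\) elements, so each step that does not fail multiplies the size by at most \(2/q\). No step increases the size, and \(K(2/q)^{3r}=8^{r}\), so there are fewer than \(3r\) steps that do not fail. Thus at least \(r\) steps fail, and we conclude that
\[
\Prob\left(|P\cap h^{-1}(\V{u})|>8^{r}\right)\le\binom{4r}{r}\left(\frac{q}{8^{r}}\right)^{r}\le\left(\frac{16q}{8^{r}}\right)^{r}.
\]
The sum of these probabilities over all \(P\) and \(\V{u}\) is at most
\[
4^{r^{2}}q^{4r}\left(\frac{16q}{8^{r}}\right)^{r}=\left(\frac{16q^{5}}{2^{r}}\right)^{r}=2^{(169-r)r}<1.\qedhere
\]
\end{proof}

\subsection{Finishing the proof}\label{subsec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a large \(k\), put \(r=\lfloor(\log_{2}k)/99\rfloor\), so that \(r\ge200\) and \(K\le k\). Fix \(\chi\) and \(h\) as in Lemmas~\ref{lem:behrend} and~\ref{lem:spread}. Let \(M=2^{41r}\), and choose pairs
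\[
(\V{z}_{1},s_{1}),\ldots,(\V{z}_{M},s_{M})\in\Z_{q}^{4r}\times[16^{r}]
\]
independently and uniformly at random. An integer \(n\in[N]\) is colored blue if \((h(n),\chi(n))\) is one of these pairs. All other integers in \([N]\) are colored red.

\begin{claim}\label{claim:no-blue}
The probability that there is a blue \(3\)-AP is less than \(\frac{1}{2}\).
\end{claim}

\begin{poc}
Suppose that the terms of a blue \(3\)-AP, in order, match the pairs with indices \(i,j,\ell\). These indices are not all equal, by Lemma~\ref{lem:behrend}, and Lemma~\ref{lem:spread}(1) gives
\begin{equation}\label{eq:triple}
\V{z}_{i}-2\V{z}_{j}+\V{z}_{\ell}\in E.
\end{equation}
Now fix any \(i,j,\ell\in[M]\) that are not all equal. Some index occurs exactly once among them, and its vector has coefficient \(\lambda\in\{1,-2\}\) in~\eqref{eq:triple}. Condition on all the other vectors. For each coordinate \(t\) of the remaining vector, \eqref{eq:triple} requires \(\lambda t\) to be one of three given consecutive residues modulo \(q\). This leaves three values of \(t\) if \(\lambda=1\). It leaves at most four if \(\lambda=-2\), since at most two of the residues are even. So \eqref{eq:triple} has probability at most \((4/q)^{4r}=2^{-124r}\). Summing over the triples gives at most \(M^{3}2^{-124r}=2^{-r}<\frac{1}{2}\).
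\end{poc}

\begin{claim}\label{claim:no-red}
The probability that there is a red \(K\)-AP is less than \(\frac{1}{2}\).
\end{claim}

\begin{poc}
Let \(P\subseteq[N]\) be a \(K\)-AP. By Lemma~\ref{lem:spread}(2), at least \(2^{96r}\) of the \(q^{4r}16^{r}=2^{136r}\) possible pairs occur as \((h(n),\chi(n))\) with \(n\in P\). If \(P\) is red, then each of the \(M\) random pairs misses all of these. This happens with probability at most
\[
\left(1-2^{-40r}\right)^{M}\le\exp(-2^{r}).
\]
Summing over \(P\) gives at most \(4^{r^{2}}\exp(-2^{r})<\frac{1}{2}\).
\end{poc}

The two claims show that some coloring of \([N]\) has neither a blue \(3\)-AP nor a red \(K\)-AP. As \(K\le k\), it follows that \(w(3,k)>N\). For large \(k\) we have \(r\ge(\log_{2}k)/100\), and therefore
\[
w(3,k)>2^{r^{2}}\ge k^{10^{-4}\log_{2}k}\ge k^{10^{-4}\log k}.\qedhere
\]
\end{proof}

\begin{remark}
The only facts about \(K\)-APs used above are that each has \(K\) elements and that there are at most \(N^{2}\) of them. The same proof therefore shows that, for any family of at most \(N^{2}\) subsets of \([N]\) of size \(K\), some \(3\)-AP-free set meets every member of the family.
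\end{remark}

\end{document}
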